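\documentclass[12pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Ginzburg--Landau critical points for general potentials: short proofs of the maximum principle and the uniform Laplacian estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ignat, Nguyen, Slastikov and Zarnescu recently proved two theorems on the system $-\Delta u_\eps=\eps^{-2}W'(1-|u_\eps|^2)u_\eps$ with sphere-valued Dirichlet data and a potential $W\geq0$ that may be degenerate and non-convex. Bounded solutions take values in the closed unit ball, and their Laplacians are bounded independently of $\eps$ if they converge in energy to a harmonic map that is continuous up to the boundary. We give short proofs of both theorems. The main point is that the second derivative test bounds $\|\Delta u_\eps\|_{L^\infty}$ by the maximum of the energy density, with no smallness assumption. This inequality replaces the Bochner inequality, the boundary gradient estimate and the barriers for the potential. It also removes the assumption that $W$ vanishes like a power.
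\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $M,N\geq2$, a bounded domain $\Omega\subset\R^M$ and a function $W\in C^2((-\infty,1])$. For $\eps>0$, the Ginzburg--Landau energy of a map $u:\Omega\to\R^N$ is
\[
\mcF_\eps[u]=\int_\Omega e_\eps(u)\,dx,\qquad e_\eps(u)=\frac12|\nabla u|^2+\frac1{2\eps^2}W(1-|u|^2).
\]
Its critical points in $H^1\cap L^\infty(\Omega,\R^N)$ with trace $u_{bd}:\partial\Omega\to\Ss^{N-1}$ are the bounded weak solutions of
\begin{equation}\label{eq:GL}
-\Delta u_\eps=\frac1{\eps^2}W'(1-|u_\eps|^2)u_\eps\ \text{ in }\Omega,\qquad u_\eps=u_{bd}\ \text{ on }\partial\Omega.
\end{equation}
We are interested in estimates, independent of $\eps$, for solutions that converge in energy to a map $u_0\in H^1(\Omega,\Ss^{N-1})$, in the sense that
\begin{equation}\label{eq:conv}
u_\eps\rightharpoonup u_0\ \text{ in }H^1(\Omega,\R^N),\qquad \mcF_\eps[u_\eps]\to\frac12\int_\Omega|\nabla u_0|^2\,dx\qquad\text{as }\eps\to0.
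\end{equation}
Two conditions on the potential will be used:
\begin{gather}
W(0)=0\quad\text{and}\quad W\geq0\text{ on }(-\infty,1];\label{W1}\\
W>0\text{ on }(0,1]\quad\text{and}\quad W''\geq0\text{ on }[0,\kappa]\text{ for some }\kappa\in(0,1).\label{W2}
\end{gather}

Such estimates originate with Bethuel, Brezis and H\'elein \cite{BBH93}, who treated planar minimizers with $W(t)=t^2/2$. Minimizers in higher dimensions, for other non-degenerate potentials, were studied in \cite{CLR,MZ,NZ}. For arbitrary critical points and possibly degenerate $W$, the reference is the work of Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ}. The purpose of this note is to give simpler proofs of the two main theorems of that paper, using only classical linear elliptic theory (recalled in Appendix \ref{App:lin}).

The first is the maximum principle \cite[Theorem 1.1]{INSZ}, in which no sign is imposed on $W'$.

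\begin{theorem}\label{thm:MP}
Assume \eqref{W1}, let $\Omega$ be a bounded Lipschitz domain and let $\eps>0$. If $u_\eps\in H^1\cap L^\infty(\Omega,\R^N)$ is a critical point of $\mcF_\eps$ with trace in $C^0(\partial\Omega,\Ss^{N-1})$, then $u_\eps\in C^2(\Omega)\cap C^0(\bar\Omega)$ and $|u_\eps|\leq1$ in $\Omega$.
\end{theorem}

In \cite{INSZ}, this is proved by constructing a continuous family of entire radial solutions and applying the strong maximum principle. There is an earlier scalar counterpart. L\'opez-Mart\'inez and Molino \cite{LM}, following Cl\'ement and Sweers \cite{CS} (see also Dancer and Schmitt \cite{DS}), showed that $-\Delta v=f(v)$ has no non-trivial solution with zero boundary values if $f$ is locally Lipschitz and $\int_0^sf\leq0$ for all $s$. They slide a truncated one-dimensional solution across the domain. We keep their idea of a one-dimensional comparison, but use a strict supersolution whose inverse is an explicit integral. The proof then reduces to one computation at a maximum point. Composing with the inverse of a one-dimensional profile is a known device for gradient bounds of Modica type; see Andrews and Xiong \cite{AX}.

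The second result is the uniform estimate \cite[Theorem 1.3]{INSZ}. Recall that $u_0\in H^1(\Omega,\Ss^{N-1})$ is weakly harmonic if $-\Delta u_0=|\nabla u_0|^2u_0$ in distributions. This includes all stationary harmonic maps.

\begin{theorem}\label{thm:Lap}
Assume \eqref{W1} and \eqref{W2}. Let $\Omega$ be a bounded $C^2$ domain, $\beta\in(0,1)$ and $u_{bd}\in C^{1,\beta}(\partial\Omega,\Ss^{N-1})$. Suppose that the solutions $(u_\eps)_{\eps>0}\subset H^1\cap L^\infty(\Omega,\R^N)$ of \eqref{eq:GL} satisfy \eqref{eq:conv}, where $u_0$ is weakly harmonic and continuous on $\bar\Omega$. Then there is a constant $C$ such that
\begin{equation}\label{eq:main}
\|\Delta u_\eps\|_{L^\infty(\Omega)}+\|u_\eps\|_{C^{1,\beta}(\bar\Omega)}\leq C
\end{equation}
for all $\eps>0$. Furthermore, $u_0\in C^{1,\beta}(\bar\Omega)$, and $u_\eps\to u_0$ in $C^{1,\beta'}(\bar\Omega)$ as $\eps\to0$ whenever $0<\beta'<\beta$.

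More precisely, there are a constant $C_0=C_0(M,N,W,\Omega,\beta,u_{bd},u_0)$ and a threshold $\eps_0>0$ such that \eqref{eq:main} holds with $C=C_0$ for $\eps\leq\eps_0$, and with $C=C_0(1+\eps_0^{-2})$ for all $\eps>0$.
\end{theorem}

\begin{remark}
The hypotheses on $W$ are weaker than those of \cite{INSZ}, where it is also assumed that $W'(t)\sim c\,t|t|^{\alpha-1}$ as $t\to0$, with $c>0$ and $\alpha\geq1$. For instance, $W(t)=e^{-1/t^2}$ is now allowed.

The threshold $\eps_0$ depends on the rate of convergence in \eqref{eq:conv}. Such a threshold also enters the constant in the proof in \cite{INSZ}, although it is not listed in the statement there. Appendix \ref{App:ex} shows that no bound valid for all $\eps>0$ can avoid this dependence.
\end{remark}

Let us compare the two proofs of Theorem \ref{thm:Lap}. In \cite{INSZ}, the gradient is estimated first, along the lines of \cite{CLR,NZ,Schoen}. This requires the uniform convergence of $|u_\eps|$, a Bochner inequality, boundary gradient estimates for $|u_\eps|$ and $u_\eps/|u_\eps|$, and a mean value inequality for truncations of the energy density. The Laplacian is estimated afterwards, with barriers of Bessel and Loewner--Nirenberg type. We reverse the order and begin with the inequality
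\begin{equation}\label{eq:key}
\|\Delta u_\eps\|_{L^\infty(\Omega)}\leq C(W)\,\|e_\eps(u_\eps)\|_{L^\infty(\Omega)},
\end{equation}
which holds for every solution and every $\eps$. It comes from the maximum principle for $1-|u_\eps|^2$, which was already used in \cite{BBH93} to pass from a gradient bound to a Laplacian bound. Our observation is that \eqref{eq:key} also produces the gradient bound. If $L^2$ is the maximum of the energy density, then \eqref{eq:key} and linear theory keep the density above $L^2/2$ within a distance of order $1/L$ from the maximum point. For large $L$, this concentration of energy is excluded by the monotonicity formula. None of the steps listed above is needed. Working at the scale set by the maximum of the density is an idea we take from Schoen \cite{Schoen}.

The monotonicity formula is also obtained more directly. In \cite{CLR,INSZ}, the normal derivative on $\partial\Omega$ is controlled by a Rellich estimate on a larger ball. This leads to a differential inequality that couples the radii $r$ and $2r$ and needs a separate analysis. We instead move the origin of the Pohozaev vector field inwards by a distance of order $r^2$. The normal derivative then appears with a favourable sign, and all centres in $\bar\Omega$ are treated together. Absorbing boundary terms by strict star-shapedness is classical for the Ginzburg--Landau equation \cite{BBH94,Struwe}, and small shifts that restore star-shapedness are used in boundary unique continuation \cite{AE,KN}.

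Section \ref{Sec:MP} contains the proof of Theorem \ref{thm:MP}, and Section \ref{Sec:Mon} the monotonicity formula. Inequality \eqref{eq:key} and the gradient estimate are proved in Section \ref{Sec:Grad}, and Theorem \ref{thm:Lap} in Section \ref{Sec:Lap}. The appendix states the linear estimates and gives the example concerning $\eps_0$.

\section{Maximum principle}\label{Sec:MP}

\begin{proof}[Proof of Theorem \ref{thm:MP}]
Write $u=u_\eps$. Since $\Delta u$ is bounded, $u\in C^1(\Omega)\cap C^0(\bar\Omega)$. The equation then gives $\Delta u\in C^1(\Omega)$, so $u\in C^2(\Omega)$ (see Appendix \ref{App:lin}).

Put $\rho=|u|$ and $F(s)=\eps^{-2}W(1-s^2)$. At points of $\Omega$ where $\rho>0$ we have $|\nabla\rho|\leq|\nabla u|$, and hence
\begin{equation}\label{eq:rho}
\Delta\rho=\frac{u\cdot\Delta u+|\nabla u|^2-|\nabla\rho|^2}{\rho}\geq\frac12F'(\rho).
\end{equation}
Suppose that $m=\max_{\bar\Omega}\rho>1$. For $\delta>0$ and $s\geq1$, define
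\[
G(s)=F(s)+\frac\delta s>0,\qquad \Phi(s)=\int_1^s\frac{d\xi}{\sqrt{G(\xi)}}.
\]
By \eqref{W1}, $F(1)=F'(1)=0$, so $G(s)\leq C(s-1)^2+\delta$ on $[1,m]$ with $C$ independent of $\delta$. Thus $\Phi(m)\to\infty$ as $\delta\to0$, and we fix $\delta$ such that $\Phi(m)>\diam\Omega$.

Consider $\psi(x)=\Phi(\rho(x))-x_1$ on the compact set $\{x\in\bar\Omega:\rho(x)\geq1\}$. By the choice of $\delta$, it is larger at a point where $\rho=m$ than at any point where $\rho=1$. Its maximum is therefore attained in $\{\rho>1\}$, which is an open subset of $\Omega$. At a maximum point, $\nabla\psi=0$ gives $|\nabla\rho|^2=G(\rho)$. Using \eqref{eq:rho}, we find there
\[
0\geq\sqrt{G(\rho)}\,\Delta\psi=\Delta\rho-\frac{G'(\rho)}{2G(\rho)}|\nabla\rho|^2\geq\frac{F'(\rho)-G'(\rho)}2=\frac{\delta}{2\rho^2}>0,
\]
a contradiction.
\end{proof}

\section{Monotonicity formula}\label{Sec:Mon}

In Sections \ref{Sec:Mon}--\ref{Sec:Lap}, $W$, $\Omega$, $\beta$ and $u_{bd}$ are as in Theorem \ref{thm:Lap}, and $u\in H^1\cap L^\infty$ is any solution of \eqref{eq:GL}, for any $\eps>0$. Unless stated otherwise, constants depend only on $M,N,W,\Omega,\beta$ and $\|u_{bd}\|_{C^{1,\beta}(\partial\Omega)}$. By Theorem \ref{thm:MP} and Appendix \ref{App:lin}, we have $|u|\leq1$ and $u\in C^2(\Omega)\cap C^{1,\beta}(\bar\Omega)$. Set
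\[
P=\frac1{2\eps^2}W(1-|u|^2),\qquad e=\frac12|\nabla u|^2+P.
\]
The equation gives
\begin{equation}\label{eq:P}
\partial_jP=\Delta u\cdot\partial_ju,\qquad 1\leq j\leq M.
\end{equation}
For $x_0\in\bar\Omega$ and $r>0$, let
\[
\Omega_r(x_0)=\Omega\cap B_r(x_0),\qquad \varphi_{x_0}(r)=r^{2-M}\int_{\Omega_r(x_0)}e\,dx.
\]
We use the following elementary properties of a bounded $C^2$ domain. It satisfies a uniform exterior ball condition. Any $x,y\in\bar\Omega$ can be joined in $\bar\Omega$ by a curve of length at most $C|x-y|$. Finally, $|\Omega_r(x_0)|\geq r^M/C$ and $\mathcal H^{M-1}(\partial\Omega\cap B_r(x_0))\leq Cr^{M-1}$ for $x_0\in\bar\Omega$ and $r\leq1$.

\begin{proposition}\label{prop:mon}
There are constants $r_0\in(0,1]$ and $C_1>0$ such that
\[
\varphi_{x_0}(r)\leq C_1\big(\varphi_{x_0}(R)+R\big)\qquad\text{for all }x_0\in\bar\Omega\text{ and }0<r\leq R\leq r_0.
\]
\end{proposition}

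\begin{proof}
\emph{Step 1: The stress-energy tensor.} Let $S_{ij}=e\,\delta_{ij}-\partial_iu\cdot\partial_ju$. By \eqref{eq:P}, $S$ is divergence-free. The matrix $(\partial_iu\cdot\partial_ju)$ is positive semi-definite with trace $|\nabla u|^2\leq2e$. Hence
\begin{equation}\label{eq:S}
\tr S\geq(M-2)e,\qquad |SX|\leq e\,|X|\quad\text{for all }X\in\R^M.
\end{equation}
At a point of $\partial\Omega$, let $\nu$ be the outer unit normal and let $X=a\nu+Y$ with $a>0$ and $Y\perp\nu$. Denote the tangential gradient by $\nabla_{\partial\Omega}$. Since $P=0$ on $\partial\Omega$, Young's inequality gives
\begin{equation}\label{eq:Sbd}
\begin{aligned}
SX\cdot\nu&=\frac a2|\nabla_{\partial\Omega}u_{bd}|^2-\frac a2|\partial_\nu u|^2-\partial_\nu u\cdot\partial_Yu_{bd}\\
&\leq\frac a2|\nabla_{\partial\Omega}u_{bd}|^2+\frac1{2a}|\partial_Yu_{bd}|^2
\leq\frac{|X|^2}{2X\cdot\nu}\,|\nabla_{\partial\Omega}u_{bd}|^2.
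\end{aligned}
\end{equation}

\emph{Step 2: The shifted vector field.} By the exterior ball condition, there is $k=k(\Omega)>0$ such that
\[
(y-x_0)\cdot\nu(y)\geq-k|y-x_0|^2\qquad\text{for all }y\in\partial\Omega,\ x_0\in\bar\Omega.
\]
Let $A=2k+2$. Choose $r_0\leq1/A$ so that $\nu(y)\cdot\nu(z)\geq1/2$ whenever $y,z\in\partial\Omega$ and $|y-z|\leq2r_0$. Given $x_0\in\bar\Omega$ and $r\leq r_0$, let $n$ be the value of $\nu$ at some point of $\partial\Omega\cap B_r(x_0)$, or $n=0$ if there is no such point. The field
\[
X(x)=x-x_0+Ar^2n
\]
satisfies
\[
|X|\leq r+Ar^2\leq2r\ \text{ in }B_r(x_0),\qquad X\cdot\nu\geq-kr^2+\tfrac12Ar^2=r^2\ \text{ on }\partial\Omega\cap B_r(x_0).
\]
It follows from \eqref{eq:Sbd} that $SX\cdot\nu\leq C$ on $\partial\Omega\cap B_r(x_0)$.

\emph{Step 3: Integration.} The field $SX$ belongs to $C^1(\Omega)\cap C^0(\bar\Omega)$, and $\dv(SX)=\tr S$ is bounded. Thus, for every Lipschitz function $\chi$,
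\[
\int_\Omega\chi\tr S\,dx=-\int_\Omega SX\cdot\nabla\chi\,dx+\int_{\partial\Omega}\chi\,SX\cdot\nu\,d\mathcal H^{M-1}.
\]
Take $\chi=\min\{1,(r-|x-x_0|)^+/s\}$ with $0<s<r$, and write $E(r)=\int_{\Omega_r(x_0)}e\,dx$. By \eqref{eq:S} and Step 2,
\[
(M-2)E(r-s)\leq(r+Ar^2)\,\frac{E(r)-E(r-s)}s+Cr^{M-1}.
\]
The function $E$ is Lipschitz because $e$ is bounded. Letting $s\to0$, we obtain
\[
(M-2)E(r)\leq(r+Ar^2)E'(r)+Cr^{M-1}\qquad\text{for a.e. }r\in(0,r_0).
\]
The integrating factor $\lambda(r)=(A+1/r)^{M-2}$ lies between $r^{2-M}$ and $2^{M-2}r^{2-M}$ on $(0,r_0]$, so
\[
(\lambda E)'=\frac{\lambda}{r+Ar^2}\Big[(r+Ar^2)E'-(M-2)E\Big]\geq-C\qquad\text{a.e. in }(0,r_0).
\]
Integrating from $r$ to $R$ gives $\varphi_{x_0}(r)\leq2^{M-2}\varphi_{x_0}(R)+CR$.
\end{proof}

\section{Uniform gradient estimate}\label{Sec:Grad}

In this section we show that small energy at a single scale implies a pointwise bound on the energy density, up to the boundary.

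\begin{proposition}\label{prop:grad}
There is a constant $\eta\in(0,r_0]$ with the following property. If $0<R\leq\eta$ and $\varphi_x(R)\leq\eta$ for all $x\in\bar\Omega$, then $e\leq R^{-2}$ in $\bar\Omega$.
\end{proposition}

We first prove \eqref{eq:key}. This is the only step that uses \eqref{W2}.

\begin{lemma}\label{lem:key}
We have $\|\Delta u\|_{L^\infty(\Omega)}\leq C\max_{\bar\Omega}e$, where $C$ depends only on $W$.
\end{lemma}

\begin{proof}
The function $t=1-|u|^2$ takes values in $[0,1]$ and vanishes on $\partial\Omega$, and $|\Delta u|\leq\eps^{-2}|W'(t)|$. Let $y\in\bar\Omega$ be a maximum point of $t$, and let $\tau=t(y)$.

\emph{Case 1: $\tau\geq\kappa$.} Then $2e(y)\geq\eps^{-2}\min_{[\kappa,1]}W$, and this minimum is positive. Hence
\[
|\Delta u|\leq\eps^{-2}\max_{[0,1]}|W'|\leq Ce(y)\qquad\text{in }\Omega.
\]

\emph{Case 2: $\tau<\kappa$.} Since $W'(0)=0$ and $W'$ is non-decreasing on $[0,\kappa]$, we have $|\Delta u|\leq\eps^{-2}W'(\tau)$ in $\Omega$. If $\tau=0$, we are done. Otherwise $y\in\Omega$, and
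\[
0\geq\frac12\Delta t(y)=\eps^{-2}W'(\tau)(1-\tau)-|\nabla u(y)|^2.
\]
Therefore $\eps^{-2}W'(\tau)\leq2e(y)/(1-\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grad}]
Let $x_0\in\bar\Omega$ be a maximum point of $e$ and put $L=\sqrt{e(x_0)}$. Suppose that $L>1/R$; in particular $L>1$. By Lemma \ref{lem:key},
\begin{equation}\label{eq:L}
|\nabla u|\leq CL,\qquad|\Delta u|\leq CL^2\qquad\text{in }\Omega_{1/L}(x_0).
\end{equation}
The linear estimate \eqref{eq:loc} with $r=1/L$ and the identity \eqref{eq:P} give, respectively,
\[
[\nabla u]_{C^{0,\beta}}\leq CL^{1+\beta},\qquad|\nabla P|\leq CL^3\qquad\text{in }\Omega_{1/(2L)}(x_0).
\]
Consequently, for small $\theta\in(0,1/2)$ and all $x\in\Omega_{\theta/L}(x_0)$,
\[
|e(x)-e(x_0)|\leq CL\,|\nabla u(x)-\nabla u(x_0)|+|P(x)-P(x_0)|\leq C(\theta^\beta+\theta)L^2.
\]
Fix the constant $\theta$ so that the right-hand side is at most $L^2/2$. Then $e\geq L^2/2$ in $\Omega_r(x_0)$ for $r=\theta/L$, and so
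\[
\varphi_{x_0}(r)\geq\frac{L^2}2\,r^{2-M}|\Omega_r(x_0)|\geq c\,\theta^2
\]
with $c=c(\Omega)>0$. On the other hand, $r<R$, and Proposition \ref{prop:mon} gives $\varphi_{x_0}(r)\leq2C_1\eta$. This is a contradiction if $\eta<c\,\theta^2/(2C_1)$.
\end{proof}

\section{Uniform Laplacian estimate}\label{Sec:Lap}

To prove Theorem \ref{thm:Lap}, it remains to find one scale at which the energy of the limit is small. This is the usual Caccioppoli argument, which is also used in \cite[Lemma 4.2]{INSZ}.

\begin{lemma}\label{lem:u0}
If $u_0\in H^1(\Omega,\Ss^{N-1})\cap C^0(\bar\Omega)$ is weakly harmonic and equals $u_{bd}$ on $\partial\Omega$, then
\[
\lim_{R\to0}\ \sup_{x_0\in\bar\Omega}\ R^{2-M}\int_{\Omega_R(x_0)}|\nabla u_0|^2\,dx=0.
\]
\end{lemma}

\begin{proof}
Let $h\in C^1(\bar\Omega,\R^N)$ be an extension of $u_{bd}$, and let $\omega$ be the modulus of continuity of $u_0-h$ on $\bar\Omega$. Put $w=u_0-h-b$, where $b=(u_0-h)(x_0)$ if $B_{2R}(x_0)\subset\Omega$, and $b=0$ otherwise. In both cases $w$ vanishes somewhere in $\bar\Omega\cap B_{2R}(x_0)$, so $|w|\leq\mu:=\omega(4R)$ in $\Omega_{2R}(x_0)$.

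Take $\chi\in C_c^\infty(B_{2R}(x_0),[0,1])$ with $\chi=1$ on $B_R(x_0)$ and $|\nabla\chi|\leq2/R$. Then $\chi^2w\in H_0^1\cap L^\infty(\Omega)$ is an admissible test function for the harmonic map equation, and we get
\begin{align*}
\int_\Omega\chi^2|\nabla u_0|^2
&\leq\int_\Omega\Big(\chi^2|\nabla u_0||\nabla h|+2\mu\chi|\nabla u_0||\nabla\chi|+\mu\chi^2|\nabla u_0|^2\Big)\\
&\leq\Big(\frac12+2\mu\Big)\int_\Omega\chi^2|\nabla u_0|^2+\int_\Omega\Big(\frac12\chi^2|\nabla h|^2+\mu|\nabla\chi|^2\Big).
\end{align*}
For small $R$ we have $\mu\leq1/8$, and the first term on the right can be absorbed. Thus
\[
R^{2-M}\int_{\Omega_R(x_0)}|\nabla u_0|^2\,dx\leq C\big(R^2\|\nabla h\|_{L^\infty}^2+\omega(4R)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lap}]
By \eqref{eq:conv}, the trace of $u_0$ is $u_{bd}$, and
\begin{align*}
D_\eps&:=\int_\Omega\Big(|\nabla u_\eps-\nabla u_0|^2+\frac1{\eps^2}W(1-|u_\eps|^2)\Big)\,dx\\
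&\phantom{:}=2\mcF_\eps[u_\eps]-2\int_\Omega\nabla u_\eps:\nabla u_0\,dx+\int_\Omega|\nabla u_0|^2\,dx\longrightarrow0\qquad\text{as }\eps\to0.
\end{align*}
Since $W\geq0$, for every $x_0\in\bar\Omega$ and $R>0$ we have
\[
R^{2-M}\int_{\Omega_R(x_0)}e_\eps(u_\eps)\,dx\leq R^{2-M}\int_{\Omega_R(x_0)}|\nabla u_0|^2\,dx+R^{2-M}D_\eps.
\]
By Lemma \ref{lem:u0}, we can fix $R\in(0,\eta]$ such that the first term on the right is at most $\eta/2$ for all $x_0$. This radius depends only on $M,N,W,\Omega,\beta,u_{bd}$ and $u_0$. Next, choose $\eps_0$ such that the second term is at most $\eta/2$ for $\eps\leq\eps_0$. Proposition \ref{prop:grad} and Lemma \ref{lem:key} now give
\[
\|\Delta u_\eps\|_{L^\infty(\Omega)}\leq C\max_{\bar\Omega}e_\eps(u_\eps)\leq CR^{-2}\qquad\text{for }\eps\leq\eps_0.
\]
For $\eps>\eps_0$, the equation and $|u_\eps|\leq1$ give $\|\Delta u_\eps\|_{L^\infty(\Omega)}\leq C\eps_0^{-2}$. Together with the linear estimate \eqref{eq:glob}, these bounds prove \eqref{eq:main} with the stated constants.

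Finally, $C^{1,\beta}(\bar\Omega)$ embeds compactly in $C^{1,\beta'}(\bar\Omega)$ for $\beta'<\beta$, and by \eqref{eq:conv} the only possible limit as $\eps\to0$ is $u_0$. Hence $u_\eps\to u_0$ in $C^{1,\beta'}(\bar\Omega)$, and $u_0$ inherits the $C^{1,\beta}$ bound.
\end{proof}

\begin{remark}
Although this is not needed for Theorem \ref{thm:Lap}, the method also gives its local version \cite[Proposition 5.1]{INSZ}. There, $u_0$ is only assumed continuous near a compact set $K\subset\bar\Omega$, and the norms in \eqref{eq:main} are taken over $K$. Two changes are required.

First, given $x\in\Omega$ and $r>0$, let the point $y$ in the proof of Lemma \ref{lem:key} maximize $t-|\cdot-x|^2/r^2$ on $\bar\Omega$. Then $t(y)\geq t(x)$ and $|y-x|\leq r$, and $\Delta t(y)\leq2M/r^2$ if $y\in\Omega$. The same two cases yield
\begin{equation}\label{eq:keyloc}
|\Delta u(x)|\leq C\Big(\max_{\bar\Omega\cap\bar B_r(x)}e+r^{-2}\Big).
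\end{equation}

Second, let $z\in\bar\Omega$ and $R\leq\eta$, and assume $\varphi_x(R)\leq\eta$ only for $x\in\bar\Omega\cap\bar B_R(z)$. Let $x_0$ maximize $(R-|x-z|)^2e(x)$ on this set, as in \cite{Schoen}, and put $L=\sqrt{e(x_0)}$. If $e(z)>16R^{-2}$, then $R-|x_0-z|>4/L$, so $e\leq4L^2$ on $\bar\Omega\cap\bar B_{2/L}(x_0)$. Now \eqref{eq:keyloc} implies \eqref{eq:L}, and the rest of the proof of Proposition \ref{prop:grad} gives a contradiction, after decreasing $\eta$. Thus $e(z)\leq16R^{-2}$.

The proof of Lemma \ref{lem:u0} is local, so $e_\eps(u_\eps)$ is uniformly bounded near $K$ for small $\eps$. The bounds on $K$ follow from \eqref{eq:keyloc} and \eqref{eq:loc}. The remaining values of $\eps$ are treated as before.
\end{remark}

\appendix
\section{Appendix}

\subsection{Linear elliptic estimates}\label{App:lin}

The following facts about the Poisson equation are applied above to each component of $u$. Let $\Omega$ be a bounded Lipschitz domain, and let $v\in H^1(\Omega)$ have trace $g$ and satisfy $\Delta v\in L^\infty(\Omega)$.

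\begin{enumerate}
\item We have $v\in C^1(\Omega)$, and $v\in C^2(\Omega)$ if $\Delta v$ is locally H\"older continuous \cite[Chapter 4]{GT}. If $g$ is continuous, then $v\in C^0(\bar\Omega)$ \cite[Theorem 8.27]{GT}.

\item If $\Omega$ is of class $C^2$ and $g\in C^{1,\beta}(\partial\Omega)$ with $0<\beta<1$, then $v\in C^{1,\beta}(\bar\Omega)$ and
\begin{equation}\label{eq:glob}
\|v\|_{C^{1,\beta}(\bar\Omega)}\leq C\big(\|v\|_{L^\infty(\Omega)}+\|\Delta v\|_{L^\infty(\Omega)}+\|g\|_{C^{1,\beta}(\partial\Omega)}\big)
\end{equation}
\cite[Theorems 8.33 and 8.34]{GT}. Moreover, for $x_0\in\bar\Omega$ and $0<r\leq1$,
\begin{equation}\label{eq:loc}
r^{1+\beta}[\nabla v]_{C^{0,\beta}(\Omega_{r/2}(x_0))}\leq C\big(\|v\|_{L^\infty(\Omega)}+r^2\|\Delta v\|_{L^\infty(\Omega_r(x_0))}+\|g\|_{C^{1,\beta}(\partial\Omega)}\big).
\end{equation}
In both estimates $C=C(M,\beta,\Omega)$.
\end{enumerate}

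Estimate \eqref{eq:loc} is the local interior and boundary estimate \cite[Theorem 8.32 and Corollary 8.36]{GT}, applied to $v(x_0+r\,\cdot)$ in the unit ball. Its constant is independent of $r$ and $x_0$. Indeed, for $r\leq1$ the domains $r^{-1}(\Omega-x_0)$ have $C^2$ boundary charts of uniform size and norm, and the dilation does not increase the $C^{1,\beta}$ norm of $g$.

\subsection{Dependence on the rate of convergence}\label{App:ex}

We show that a constant for which \eqref{eq:main} holds for all $\eps>0$ cannot be determined by $M,N,W,\Omega,\beta,u_{bd}$ and $u_0$ alone. Take $M=N=2$, identify the target with $\mathbb C$, and let $\Omega=\{1<|x|<2\}$, $W(t)=t^2/2$, $u_{bd}\equiv1$ and $u_0\equiv1$.

Fix an integer $j\geq1$. Consider the maps $v(|x|)$, where $v\in H^1((1,2),\mathbb C)$ satisfies $v(1)=v(2)=1$ and $|v|\geq1/2$, and winds $j$ times around the origin. This class is weakly closed, so it contains a minimizer $v_\eps$ of $\mcF_\eps$. Comparison with $e^{2\pi ij|x|}$ bounds the minimum independently of $\eps$. Hence the $v_\eps$ are equicontinuous and $\int_\Omega W(1-|v_\eps|^2)\,dx\to0$, which forces $|v_\eps|\to1$ uniformly as $\eps\to0$.

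For some $\eps_j>0$ the constraint $|v|\geq1/2$ is therefore inactive, and $v_{\eps_j}$ solves the radial form of \eqref{eq:GL}. The curve $v_{\eps_j}$ has length at least $\pi j$, so $\|\nabla v_{\eps_j}\|_{L^\infty}\geq\pi j$. Set $u_{\eps_j}=v_{\eps_j}$, and $u_\eps\equiv1$ for $\eps\neq\eps_j$. This family satisfies all the hypotheses of Theorem \ref{thm:Lap}, with data independent of $j$, and it requires $C\geq\pi j$ in \eqref{eq:main}.

\begin{thebibliography}{99}

\bibitem{AE} V. Adolfsson and L. Escauriaza, \emph{$C^{1,\alpha}$ domains and unique continuation at the boundary}, Comm. Pure Appl. Math. 50 (1997), 935--969.

\bibitem{AX} B. Andrews and C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, Adv. Math. 349 (2019), 1151--1197; arXiv:1808.09615.

\bibitem{BBH93} F. Bethuel, H. Brezis and F. H\'elein, \emph{Asymptotics for the minimization of a Ginzburg--Landau functional}, Calc. Var. Partial Differential Equations 1 (1993), 123--148.

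\bibitem{BBH94} F. Bethuel, H. Brezis and F. H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, Boston, 1994.

\bibitem{CS} Ph. Cl\'ement and G. Sweers, \emph{Existence and multiplicity results for a semilinear elliptic eigenvalue problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987), 97--121.

\bibitem{CLR} A. Contreras, X. Lamy and R. Rodiac, \emph{On the convergence of minimizers of singular perturbation functionals}, Indiana Univ. Math. J. 67 (2018), 1665--1682; arXiv:1607.07282.

\bibitem{DS} E. N. Dancer and K. Schmitt, \emph{On positive solutions of semilinear elliptic equations}, Proc. Amer. Math. Soc. 101 (1987), 445--452.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{INSZ} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, \emph{The Ginzburg--Landau system with general potential: maximum principle and gradient estimates}, arXiv:2606.04615 (2026).

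\bibitem{KN} I. Kukavica and K. Nystr\"om, \emph{Unique continuation on the boundary for Dini domains}, Proc. Amer. Math. Soc. 126 (1998), 441--446.

\bibitem{LM} S. L\'opez-Mart\'inez and A. Molino, \emph{Nonexistence result for a semilinear elliptic problem}, arXiv:1902.08800 (2019).

\bibitem{MZ} A. Majumdar and A. Zarnescu, \emph{Landau--de Gennes theory of nematic liquid crystals: the Oseen--Frank limit and beyond}, Arch. Ration. Mech. Anal. 196 (2010), 227--280.

\bibitem{NZ} L. Nguyen and A. Zarnescu, \emph{Refined approximation for minimizers of a Landau--de Gennes energy functional}, Calc. Var. Partial Differential Equations 47 (2013), 383--432.

\bibitem{Schoen} R. Schoen, \emph{Analytic aspects of the harmonic map problem}, in: Seminar on Nonlinear Partial Differential Equations, Math. Sci. Res. Inst. Publ. 2, Springer, New York, 1984, 321--358.

\bibitem{Struwe} M. Struwe, \emph{On the asymptotic behavior of minimizers of the Ginzburg--Landau model in 2 dimensions}, Differential Integral Equations 7 (1994), 1613--1624.

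\end{thebibliography}

\end{document}
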